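# Infrared Dimension of Observables and Existence of Charged Particles in Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

# 1 Introduction

The postulates of local quantum physics do not say that a state consists of particles. For an electrically charged state the usual test for a particle is not even available, because Gauss' law excludes eigenvectors of the mass operator [Bu86]. One can still cover space with counters and ask whether they respond at late times. It has remained open under which general conditions they do. A charge might conceivably spread over larger and larger regions until no counter notices it.

This work gives a sufficient condition which refers only to the vacuum two-point function of the current. Let $P_E$ project on energies at most $E$, and suppose that a conserved current satisfies

$$\|P_E\,j^\mu\Omega\|=O(E^{\Delta})\quad\text{as }E\downarrow0,\qquad\text{for some }\Delta>6 .$$

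We show that its charge is then the space integral of a limit of particle detectors. Consequently every charged state of bounded energy has non-trivial particle content, and this content accounts for the whole charge. We assume no mass gap, no mass shell and no phase space condition. Perturbative quantum electrodynamics gives $\Delta=7$.

## 1.1 Infraparticles and Asymptotic Functionals

Buchholz, Porrmann and Stein [BPS91], building on [AH67, Bu90], describe particles and infraparticles [Sch63] in a common language. Let $\mathfrak L$ be the left ideal generated by the almost local observables whose energy-momentum transfer is compact and disjoint from the closed forward cone $\overline V_+$. The algebra of detectors is $\mathfrak C=\operatorname{span}\mathfrak L^*\mathfrak L$. For a state $\omega$ of bounded energy the integrals

$$\sigma^{(t)}_\omega(C)=\int d^3x\;\omega(C(t,\vec x)),\qquad C\in\mathfrak C,$$

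are bounded uniformly in $t$. Their limit points $\sigma^{(+)}_\omega$ as $t\to\infty$, taken with or without time averaging, are the asymptotic functionals. Porrmann [Po04] decomposed the averaged functionals, on a subalgebra of regular detectors, into pure particle weights of sharp four-momentum.

## 1.2 Existence of Particles in Literature

This construction is empty if $\sigma^{(+)}_\omega=0$, a possibility left open in [Po04]. Non-vanishing is known for Wigner particles [AH67] and in Schroer's model, see [Dy10]. Buchholz [Bu94] proposed to deduce it from conserved densities. He also suggested a weak form of asymptotic completeness, in which the conserved quantities of a state are recovered from its particle weights.

The closest earlier results are due to Dybalski [Dy08, Dy10]. He obtained non-zero asymptotic functionals from a stress-energy tensor together with the hypotheses $L^{(1)}$ or $L^{(1)}_\sharp$. These postulate integrability of time-smeared observables, are designed for massive theories, and were verified for the massive free field. He asked for a counterpart in massless theories. He also introduced the infrared order of an observable, computed it in free field theory, and asked for a model-independent treatment. General bounds on momentum transfer are given in [Bu90, He14]. The convergence results for detectors in [DG14, Kr24] concern massive theories.

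## 1.3 Overview of this Work

In Chapter 2 we decompose a field into contributions from different length scales, whose size is fixed by its vacuum two-point function. From this we derive the approximation of fields by detectors (Theorem 2.3), the main result on charges (Theorem 2.4), and a general bound on the infrared order (Theorem 2.5). The two auxiliary theorems of that chapter are proved in Chapters 3 and 4. Chapter 5 describes what remains open.

## 1.4 Technical Background

We consider a net $\mathcal O\mapsto\mathfrak A(\mathcal O)$ of von Neumann algebras on a Hilbert space $\mathcal H$ over $\mathbb R^4$, with global $C^*$-algebra $\mathfrak A$. We assume:

1. **Isotony and locality.**
2. **Covariance and spectrum condition.** Translations are implemented by $U(x)=e^{iP\cdot x}$, and the spectrum of $P$ lies in $\overline V_+$.
3. **Vacuum at spacelike infinity.** There is an invariant unit vector $\Omega$, with state $\omega_0$, such that $A(\vec x)\to\omega_0(A)I$ weakly as $|\vec x|\to\infty$ for every local $A$.

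Irreducibility is not required. Thus $\mathcal H$ may be the direct sum of a vacuum sector and a locally normal charged sector which has this vacuum at infinity.

**Smearing.** We set $\mathcal O(r)=\{|x^0|+|\vec x|<r\}$ and

$$f*X=\int f(x)X(x)\,d^4x,\qquad f_r(x)=r^{-4}f(x/r),\qquad \hat f(q)=\int e^{iq\cdot x}f(x)\,d^4x .$$

The energy-momentum transfer of $X$ is $\operatorname{Sp}X$, the derivative in direction $u$ is $\partial_uX=i[u\cdot P,X]$, and $|q|$ is the Euclidean length. Continuity and smoothness of operators refer to translations and the norm topology. We fix an even probability density $\chi\in C_0^\infty(\mathcal O(1/2))$. We also fix a real, even Schwartz function $h$ with $\hat h=1$ near $\{|q|\le1\}$ and $\hat h=0$ for $|q|\ge2$.

**Seminorms.** By a form we mean a sesquilinear form $A$ on $\bigcup_EP_E\mathcal H$ for which each $P_EAP_E$ is bounded. As in [Dy08],

$$\|A\|_{E,p}=\sup_\varphi\Big(\int d^3x\,|\varphi(A(\vec x))|^p\Big)^{1/p},\qquad p=1,2,$$

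where $\varphi$ runs over the unit ball of normal functionals supported by $P_E$. The states in this ball form the set $S_E$. For positive $A$ and $p=1$ it suffices to use vector states. If $\pm X\le Z$, then $\|X\|_{E,1}\le\|Z\|_{E,1}$. Moreover

$$\|Y_1^*BY_2\|_{E,1}^2\le\|B\|^2\,\|Y_1^*Y_1\|_{E,1}\|Y_2^*Y_2\|_{E,1}.\tag{1.1}$$

We write $\overline{\mathfrak C}$ for the forms which can be approximated by elements of $\mathfrak C$ in each seminorm $\|\cdot\|_{E,1}$. An asymptotic functional extends uniquely to $\overline{\mathfrak C}$ by continuity.

**Localization.** Let $d_R(X)$ be the distance of $X$ from $\mathfrak A(\mathcal O(R))$, and put

$$[X]_{r,k}=\max\Big\{\|X\|,\ \sup_{R\ge r}(R/r)^k d_R(X)\Big\}.$$

These norms are submultiplicative up to a constant, and

$$[f*X]_{r,k}\le c\,[X]_{r,k}\int|f(x)|\Big(1+\frac{|x|}r\Big)^kd^4x,\qquad \int d^3x\,\|[X,Y(\vec x)]\|\le c\,r^3[X]_{r,4}[Y]_{r,4}.$$

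For $Z\ge0$ a local approximant can be made positive by adding a multiple of $I$. Hence

$$d_R\big((I+Z)^{-1}\big)\le2d_R(Z),\qquad d_R(Z^{1/2})\le(2d_R(Z))^{1/2}.\tag{1.2}$$

Constants $c$ may depend on $k,\varepsilon,E$ and on fixed test functions. In statements about a given field they may also depend on that field. Otherwise they are independent of the theory. Since the postulates survive a change of the unit of length, every estimate may be rescaled.

We need two elementary lemmas. The first is [Bu90, Lemma 2.2]. We repeat Buchholz's argument because we use it for a general measure.

**Lemma 1.1.** *Let $u$ be future timelike, $\mu>0$, and $\operatorname{Sp}L\subset\{u\cdot q\le-\mu\}$. For every finite positive measure $\nu$ on $\mathbb R^4$,*

$$\Big\|P_E\int(L^*L)(x)\,d\nu(x)\,P_E\Big\|\le\frac{2|u|E}{\mu}\sup_{x\in\operatorname{supp}\nu}\int\|[L(x),L^*(y)]\|\,d\nu(y).$$

**Proof.** Denote the integral on the left by $Q$ and the supremum by $b$. Let $n(s)$ be the norm of the compression of $Q$ to $\{u\cdot P\le s\}$, and take a unit vector $\Psi$ in this subspace. Commuting the two middle factors in $Q^2$ and using the Cauchy–Schwarz inequality gives

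$$(\Psi|Q\Psi)^2\le\|Q\Psi\|^2\le b\,(\Psi|Q\Psi)+\int(L(x)\Psi|QL(x)\Psi)\,d\nu(x).$$

Thus $n(s)\le b+n(s-\mu)$, while $n(s)=0$ for $s<\mu$. $\square$

In particular,

$$\|L^*L\|_{E,1}\le c\,|u|\,\mu^{-1}r^3\,[L]^2_{r,4}.\tag{1.3}$$

If two such operators $L,L'$ have finite $[\,\cdot\,]_{r,5}$, then $L^*BL'\in\overline{\mathfrak C}$ for $B\in\mathfrak A$. Indeed, $LP_E=(g*L)P_E$ for a Schwartz function $g$ with $\hat g$ compactly supported in $\{u\cdot q\le-\mu/2\}$. By (1.1) and (1.3) we may replace $L$ in $g*L$ by a local approximant.

The second lemma is a double commutator estimate of the kind familiar from sum rules.

**Lemma 1.2.** *Let $B=B^*$ be smooth, $\lambda>0$ and $V=e^{-i\lambda B}$. Then, in the sense of forms,*

$$\partial_uB\le\lambda^{-1}\big(u\cdot P-V^*(u\cdot P)V\big)+\lambda\|[B,\partial_uB]\| .\tag{1.4}$$

*The same holds with any other generators implementing the translations. If $Y=Y^*$ and $\operatorname{Sp}Y\subset\{|q|\le4/\ell\}$, then*

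$$\|\partial_\mu Y\|_{E,2}\le c\,\ell\,[Y]_{\ell,4}.\tag{1.5}$$

**Proof.** Inequality (1.4) is Taylor's formula for $\lambda\mapsto V^*(u\cdot P)V$. Apply it to $B=\int f(\vec x)Y(\vec x)\,d^3x$ with $f$ real and $u$ future timelike. Here $\|[B,\partial_uB]\|\le c\ell^2[Y]_{\ell,4}^2\|f\|_2^2$. Drop the term containing $V$ and optimize in $\lambda$. This gives $|\omega(\partial_uB)|\le c\ell[Y]_{\ell,4}\|f\|_2$ on $S_E$. Future timelike vectors span $\mathbb R^4$, so (1.5) follows. $\square$

# 2 Infrared Dimension and Existence of Particles

## 2.1 Decomposition into Scales

We call a hermitian form $A$ *regular* if there are self-adjoint $A_n\in\mathfrak A(\mathcal O(n))$, with $\|A_n\|$ polynomially bounded, such that

$$\|P_E(A-A_n)P_E\|=O(n^{-\infty})\quad\text{for every }E .$$

Self-adjoint almost local observables are regular. So are the hermitian pointlike fields of Fredenhagen and Hertel [FH81], after smearing with a real $f\in C_0^\infty$. These fields obey polynomial energy bounds, and the closure $F$ of the smeared field is affiliated with a local algebra. For large $n$ one takes $A_n=\operatorname{Re}\big(F\,1_{[0,n]}(|F|)\big)$, with an error of at most $n^{1-2p}\|F^{2p}P_E\|$ for every $p\in\mathbb N$.

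The *infrared dimension* of a hermitian form is

$$\Delta(A)=\sup\{\Delta\ge0\;:\;\|P_EA\Omega\|=O(E^\Delta)\text{ as }E\downarrow0\}.$$

For a general form we take the smaller of the values for its real and imaginary parts. For the massless free scalar field, $\Delta(:\!\phi^n\!:)=n$.

The results of this chapter rest on two theorems, proved in Chapters 3 and 4. The order 700 appearing in them is merely large enough.

**Theorem 2.1.** *Let $X=X^*$ satisfy $X\Omega=0$, $\operatorname{Sp}X\subset\{|q|\le4/\ell\}$ and $[X]_{\ell,700}<\infty$, where $\ell\ge1$. Then $X\in\overline{\mathfrak C}$, and for every $\varepsilon>0$*

$$\|X\|_{E,1}\le c\,\ell^{6+\varepsilon}[X]_{\ell,700}.$$

**Theorem 2.2.** *Let $A$ be regular and $0<\Delta<\Delta(A)$. For every sufficiently large power of two $\ell_0$,*

$$h_{\ell_0}*A=C_0+\sum_{\ell=\ell_0,2\ell_0,4\ell_0,\dots}(X_\ell+T_\ell),\tag{2.1}$$

*where $C_0\in\overline{\mathfrak C}$ and the operators $X_\ell,T_\ell$ are self-adjoint. They satisfy:*

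*(a) $[X_\ell]_{\ell,700}+[T_\ell]_{\ell,700}\le c\,\ell^{-\Delta}$;*

*(b) $\operatorname{Sp}X_\ell\subset\{|q|\le4/\ell\}$ and $X_\ell\Omega=0$;*

*(c) $\operatorname{Sp}T_\ell\subset\{1/(2\ell)\le|q|\le4/\ell\}$ and $T_\ell\Omega=(\hat h(\ell P)-\hat h(2\ell P))A\Omega$.*

We fix real Schwartz functions $\kappa^\mu$ with $\sum_\mu iq_\mu\hat\kappa^\mu(q)=1$ near $\{1/2\le|q|\le4\}$. Every $Y$ with transfer as in (c) then satisfies

$$Y=\ell\sum_\mu\kappa^\mu_\ell*\partial_\mu Y .\tag{2.2}$$

## 2.2 Approximation of Fields by Detectors

For a Schwartz function $g$ we consider the time-averaged space integrals

$$I_R(A,g)=\frac1R\int d^4x\;g(x/R)A(x)=R^3\,g_R*A .$$

**Theorem 2.3.** *Let $A$ be regular with $\Delta(A)>6$. There is $C\in\overline{\mathfrak C}$ such that, for all $E$ and $g$,*

$$\lim_{R\to\infty}\|P_E\,I_R(A-C,g)\,P_E\|=0 .$$

**Proof.** Choose $6<\Delta<\Delta(A)$ and put $C=C_0+\sum X_\ell$. By Theorem 2.1 we have $\|X_\ell\|_{E,1}\le c\ell^{6+\varepsilon-\Delta}$, and so $C\in\overline{\mathfrak C}$. For every $n$,

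$$\|g_R-g_R*h_\ell\|_1\le c_n\min(1,\ell/R)^n .$$

This shows that $A-h_{\ell_0}*A$ does not contribute in the limit. Since $h_{8\ell}*T_\ell=0$, the remaining terms contribute at most

$$c_nR^3\sum_\ell\ell^{-\Delta}\min(1,\ell/R)^n\le c\,R^{3-\Delta}$$

if $n>\Delta$. $\square$

The number six comes from Sobolev's inequality. In massless scalar free field theory, coherent states with classical profile $R^{-1/2}\varphi(x/R)$ have mean energy independent of $R$. They give $I_R(:\!\phi^n\!:,g)$ the value $R^{3-n/2}\int g\varphi^n$. This diverges for $n\le5$, and $n=6$ is the marginal case.

## 2.3 Condition J and Existence of Charged Particles

**Condition J.** There are hermitian pointlike fields $j^\mu$, in the sense of [FH81], with $\partial_\mu j^\mu=0$ and $\Delta(j^\mu)>6$.

In quantum electrodynamics $j^\mu=\partial_\nu F^{\nu\mu}$ creates no one-photon states from the vacuum, and by Furry's theorem no two-photon states. The Euler–Heisenberg Lagrangian [HE36] identifies its leading low-energy part as a derivative of a cubic in $F$. This has dimension seven, so Condition J agrees with perturbation theory.

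We define the charge with the scaled time smearing of [Re76]. Let $g(x)=\alpha(x^0)\beta(\vec x)$, where $\alpha\in C_0^\infty(]-\frac12,\frac12[)$ has integral one and $\beta\in C_0^\infty(\mathbb R^3)$ equals one on the unit ball. Set

$$\mathcal Q(\omega)=\lim_{R\to\infty}\omega\big(I_R(j^0,g)\big).\tag{2.3}$$

If Gauss' law holds, this is the electric flux through spacelike infinity.

**Theorem 2.4.** *Suppose that Condition J holds. There is $J^0\in\overline{\mathfrak C}$ such that the following statements hold for every $E$ and every $\omega\in S_E$.*

*(a) The limit (2.3) exists, does not depend on $g$, and equals $\int d^3x\,\omega(J^0(t,\vec x))$ for all $t$.*

*(b) Every asymptotic functional of $\omega$ satisfies the sum rule*

$$\sigma_\omega^{(+)}(J^0)=\mathcal Q(\omega).$$

*In particular, if $\mathcal Q(\omega)\neq0$, then every asymptotic functional of $\omega$ is non-zero on $\mathfrak C$.*

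*(c) For each $\varepsilon>0$ there are $L_1,\dots,L_n\in\mathfrak L$, depending only on $E$ and $\varepsilon$, such that for all $t$*

$$\sum_i\sigma_\omega^{(t)}(L_i^*L_i)\ge|\mathcal Q(\omega)|-\varepsilon .$$

**Proof.** Put $A^\mu=f*j^\mu$ with a real $f\in C_0^\infty$ such that $\hat f(q)=1+O(|q|^4)$. Then $\|P_EI_R(j^0-A^0,g)P_E\|=O(R^{-1})$, so we may work with the regular, conserved current $A^\mu$.

Decompose its four components by Theorem 2.2, with a common $\ell_0$ and a common $\Delta>6$. Conservation and part (c) of that theorem give $(\partial_\nu T^\nu_\ell)\Omega=0$. Hence

$$Y^\mu_\ell=\ell\,\kappa^\mu_\ell*(\partial_\nu T_\ell^\nu)$$

is self-adjoint and annihilates $\Omega$. It satisfies the same norm and transfer bounds as $T_\ell$. By Theorem 2.1,

$$J^\mu=C_0^\mu+\sum_\ell(X^\mu_\ell+Y_\ell^\mu)$$

belongs to $\overline{\mathfrak C}$. Relation (2.2) gives $\partial_\mu Y_\ell^\mu=\partial_\nu T^\nu_\ell$. Therefore $\partial_\mu J^\mu=h_{\ell_0}*\partial_\mu A^\mu=0$. The proof of Theorem 2.3, with $T^0_\ell-Y^0_\ell$ in place of $T_\ell$, shows that $J^0$ may replace $j^0$ in (2.3).

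By conservation,

$$\Big|\frac d{dt}\int d^3x\,\beta(\vec x/R)\,\omega(J^0(t,\vec x))\Big|\le\frac cR\sum_{i=1}^3\int_{R\le|\vec x|\le bR}d^3x\,|\omega(J^i(t,\vec x))|,\tag{2.4}$$

where $b>1$ depends on $\beta$. The right side is $O(1/R)$ uniformly in $t$. Thus $\int d^3x\,\omega(J^0(t,\vec x))$ is constant in time.

Integrating (2.4) over $|t|\le R/2$ proves (a), provided that the shell integrals tend to zero uniformly for such $t$. Since $J^i\in\overline{\mathfrak C}$, it suffices to check this with $J^i$ replaced by $L^*L$, where $L$ is one of the generators of $\mathfrak L$. By a partition of unity in momentum space we may assume that $L$ is as in Lemma 1.1.

Suppose that the shell integrals stay above some $\delta>0$ along a sequence $(t_n,R_n)$. We may assume $R_{n+1}\ge8bR_n$. Any two points of these shells satisfy $|x^0-y^0|\le\frac34|\vec x-\vec y|$. Let $\nu$ be the sum of the Lebesgue measures on the first $n$ shells. By almost locality, the bound of Lemma 1.1 is independent of $n$. But the left side is at least $n\delta$, a contradiction.

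Part (b) follows from (a) and the bound $|\sigma^{(t)}_\omega(C)|\le\|C\|_{E,1}$. For (c), choose $C\in\mathfrak C$ with $\|J^0-C\|_{E,1}\le\varepsilon$ and use $|\omega(L^*L')|\le\omega(L^*L)+\omega(L'^*L')$. $\square$

Choose $C_n\in\mathfrak C$ converging to $J^0$ in $\|\cdot\|_{E,1}$. For any disintegration $\sigma_\omega^{(+)}=\int d\mu(\lambda)\,\sigma_\lambda$ valid on $\mathfrak C$, part (b) reads

$$\mathcal Q(\omega)=\lim_n\int d\mu(\lambda)\,\sigma_\lambda(C_n).$$

In this sense the particle weights carry the whole charge.

## 2.4 Infrared Order and Condition $L^{(2)}$

Let $\hat{\mathfrak A}$ be the algebra of local observables. For $A\in\hat{\mathfrak A}$ with $\omega_0(A)=0$, the infrared order $\operatorname{ord}(A)$ of [Dy08] is the infimum of those $\beta\ge0$ for which

$$\sup_\varphi\int d^3p\;|\vec p|^\beta\,|\varphi(\widetilde A(\vec p))|^2<\infty\quad\text{for all }E .$$

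Here $\widetilde A$ is the spatial Fourier transform and $\varphi$ is as in Section 1.4. The absolutely continuous subspace $\hat{\mathfrak A}_{\rm ac}$ consists of the local observables with $\|A\|_{E,2}<\infty$ for all $E$. Condition $L^{(2)}$ requires this subspace to be the joint kernel of finitely many linear functionals invariant under space translations.

**Theorem 2.5.** *Every local observable with $\omega_0(A)=0$ satisfies*

$$\operatorname{ord}(A)\le\max\{0,\,3-\Delta(A)\},$$

*and $A\in\hat{\mathfrak A}_{\rm ac}$ if $\Delta(A)>3$. If $\{A:\Delta(A)>3\}$ has finite codimension in $\hat{\mathfrak A}$, then Condition $L^{(2)}$ holds.*

**Proof.** We may assume $A=A^*$. Between projections $P_E$ we can replace $A$ by $h_s*A$ with $s$ small. Hence (1.5) gives $\|\partial_\mu A\|_{E,2}<\infty$. This settles $\beta\ge2$. It also shows that $A-h_{\ell_0}*A$ is square-integrable, since between projections $P_E$ it is a sum of convolutions of the $\partial_\mu A$ with integrable functions. The term $C_0$ in (2.1) is integrable and bounded on $P_E\mathcal H$, hence square-integrable.

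Theorem 2.1, (1.5) and (2.2) give

$$\|X_\ell\|_{E,2}^2\le c\ell^{6+\varepsilon-2\Delta},\qquad\|T_\ell\|^2_{E,2}\le c\ell^{4-2\Delta},\qquad\|\partial_\mu(X_\ell+T_\ell)\|_{E,2}^2\le c\ell^{2-2\Delta}.$$

By Hölder's inequality, for $0\le\beta\le2$ the weighted integral for $X_\ell+T_\ell$ is at most $c\ell^{6+\varepsilon-2\beta-2\Delta}$. Its square root is summable if $\beta>3-\Delta$ and $\varepsilon$ is small.

Finally, the bound on derivatives shows that $A(\vec x)-A\in\hat{\mathfrak A}_{\rm ac}$ for every local $A$. So every functional vanishing on $\hat{\mathfrak A}_{\rm ac}$ is invariant, and the last claim follows. $\square$

For the fields $\phi$, $:\!\phi^2\!:$ and $:\!\phi^3\!:$ of massless free field theory, the right side gives $2$, $1$ and $0$. These are exactly the orders computed in [Dy08].

# 3 Detectors at Large Scales. Proof of Theorem 2.1

Throughout this chapter $0<\varepsilon<1$. A state of bounded energy, averaged over a large region, behaves almost like a ground state. We derive a quantitative Reeh–Schlieder property for such averages, with errors expressed by detectors.

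## 3.1 Local Observables with Small Vacuum Expectation

Let $\mathfrak A$ act on the first factor of $\mathcal H\otimes\mathcal H'$. Suppose that $\mathcal H'$ carries translations $U'$ whose generators satisfy $|P'|\le e$, where $e\ge2$. Then $\mathbf U=U\otimes U'$, with generators $\mathbf P$, also implements the translations. For $\Phi$ in the domain of $\mathbf P$ put

$$m(\Phi)=\|\Phi\|^2+\|\,|\mathbf P|\,\Phi\|^2 .$$

Let $\mathbf E(u,\mu)$ be the spectral projection on $\{-2\mu\le u\cdot\mathbf P\le-\mu\}$. A *remainder with constant $c$* is a finite sum

$$\mathcal R(\Phi)=\sum_ja_j\,\|\mathbf E(u_j,\mu_j)V_j\Phi\|^2,\qquad a_j>0,$$

where the $V_j\in\mathfrak A(\mathcal O(r_j))$ are continuous contractions, the $u_j$ are future timelike with $|u_j|\le2$, and

$$\mu_j\ge c^{-1},\qquad1\le r_j\le ce,\qquad\sum_ja_j\le ce,\qquad\sum_j\frac{a_jr_j^3}{\mu_j}\le c\,e^{2+\varepsilon}.\tag{3.1}$$

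The data of the remainders below do not depend on $\Phi$ or $\mathcal H'$. Every remainder vanishes if $P'=0$.

Fix a smooth probability density $\gamma$ supported in the unit ball of $\mathbb R^3$, and set $\gamma^s(\vec x)=s^{-3}\gamma(\vec x/s)$. Let $\nu^s$ be the convolution of $\chi$ with $\delta(x^0)\gamma^s(\vec x)$.

**Lemma 3.1.** *Let $G\in\mathfrak A(\mathcal O(3))$, $0\le G\le I$ and $K\ge1$. Then*

$$(\Phi|(\nu^K*G)\Phi)\le\big(\omega_0(G)+c_\varepsilon K^{-\varepsilon/2}\big)\,m(\Phi)+\mathcal R(\Phi),$$

*where the constant of $\mathcal R$ depends only on $K$ and $\varepsilon$.*

**Proof.** By postulate 3, $\nu^s*G\to\omega_0(G)I$ weakly as $s\to\infty$. It therefore suffices to estimate $(\nu^s-\nu^{2s})*G$ for $s=K,2K,4K,\dots$

Write $\gamma^1-\gamma^2=\operatorname{div}\vec f$ with $\vec f=\int_1^2\vec x\,\gamma^v\,dv/v$. Express each spatial unit vector $\hat e_i$ as the difference of the timelike vectors $\hat e_0\pm\hat e_i/2$. Then $(\nu^s-\nu^{2s})*G$ is a sum of six terms $\partial_uB$, with

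$$B=\pm s^{-2}\int d^3x\;f^i(\vec x/s)\,(\chi*G)(\vec x)\in\mathfrak A(\mathcal O(6s)).$$

Locality gives $\|[B,\partial_uB]\|\le c/s$. By (1.4), with $V=e^{-i\lambda B}$,

$$(\Phi|\partial_uB\,\Phi)\le c\Big(\frac1\lambda+\frac\lambda s\Big)m(\Phi)-\frac1\lambda(V\Phi|u\cdot\mathbf P\,V\Phi).$$

For $s>eK$ use $-u\cdot\mathbf P\le2e$ and $\lambda=(es)^{1/2}$. The result is $c(e/s)^{1/2}m(\Phi)$. These terms sum to at most $cK^{-1/2}m(\Phi)$.

For $s\le eK$ take $\lambda=s^{1-\varepsilon/2}$ and use

$$-u\cdot\mathbf P\le I+\sum_{\mu=1,2,4,\dots\le2e}2\mu\,\mathbf E(u,\mu).$$

We obtain $cs^{-\varepsilon/2}m(\Phi)$ together with remainder terms having $a_j=2\mu s^{\varepsilon/2-1}$ and $r_j=6s$. The last sum in (3.1) is at most $c(eK)^{2+\varepsilon/2}\log e$. The other three conditions are immediate. $\square$

The next proposition is a quantitative version of the arguments of Reeh and Schlieder [RS61] and of Borchers [Bo67].

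**Proposition 3.2.** *For every $\eta>0$ there is $c_\eta$, independent of $e$, with the following property. For each $Z\in\mathfrak A(\mathcal O(1))$ with $0\le Z\le I$ there is a remainder with constant $c_\eta$ such that*

$$(\Phi|Z\Phi)\le\big(\eta+c_\eta\,\omega_0(Z)\big)\,m(\Phi)+\mathcal R(\Phi).$$

**Proof.** Let $\eta<1$ and choose $K$ with $c_\varepsilon K^{-\varepsilon/2}\le\eta$. Cover $\operatorname{supp}\nu^K$ by finitely many sets $z+\mathcal O(1/2)$.

A finite measure on $\overline V_+$ is zero if its Fourier transform vanishes on an open set. Hence the functions $\hat f$ with $f\in C_0^\infty(\mathcal O(1/2)-z)$ are dense in $C_0(\overline V_+)$. Approximating $(1+\eta|q|/2)^{-1}$, we find for each $z$ such a function $f^z$ with

$$|\hat f^z(q)|<2,\qquad|1-\hat f^z(q)|<\eta(1+|q|)\qquad\text{on }\overline V_+ .$$

The set where one of these finitely many inequalities fails is compact and disjoint from $\overline V_+$. Its spectral projection $\mathbf E_-$ is therefore dominated by a finite sum of projections $\mathbf E(u,\mu)$.

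Choose $\theta>0$ with $\theta^{1/2}\|f^z\|_2\le\eta$ for all $z$. Fix $\chi'\in C_0^\infty(\mathcal O(2))$ with $\chi'\ge1_{\mathcal O(1)}$, and put

$$Z'=\chi'*Z,\qquad G=Z'(Z'+\theta)^{-1}.$$

Then $G\in\mathfrak A(\mathcal O(3))$ is continuous, $\omega_0(G)\le c\,\omega_0(Z)/\theta$, and $(I-G)Z'(I-G)\le\theta$. If $y\in z+\mathcal O(1/2)$, then $y+\operatorname{supp}f^z\subset\mathcal O(1)$. The Cauchy–Schwarz inequality gives

$$\|Z^{1/2}\hat f^z(\mathbf P)(I-G(y))\Phi\|\le\|f^z\|_2\Big(\int_{\mathcal O(1)}\|Z^{1/2}(x)(I-G)\mathbf U(-y)\Phi\|^2d^4x\Big)^{1/2}\le\eta\|\Phi\| .$$

Now decompose

$$\Phi=(I-\hat f^z(\mathbf P))\Phi+\hat f^z(\mathbf P)(I-G(y))\Phi+\hat f^z(\mathbf P)G(y)\Phi .$$

It follows that

$$\|Z^{1/2}\Phi\|\le3\eta\,m(\Phi)^{1/2}+2\|G(y)\Phi\|+c_\eta\big(\|\mathbf E_-\Phi\|+\|\mathbf E_-G(y)\Phi\|\big).$$

By continuity of $G$ there is a finitely supported probability measure $\nu$ on $\operatorname{supp}\nu^K$ with $\|(\nu-\nu^K)*G\|\le\eta$. Square the last inequality, use $G^2\le G$, average over $y$ with $\nu$, and apply Lemma 3.1. This proves the claim with $68\eta$ in place of $\eta$. $\square$

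## 3.2 Spacetime Averages of States of Bounded Energy

For an integer $k\ge16$ let $w(v)=\big((v-\sin v)/v^3\big)^k$. This function is positive, even and comparable to $(1+v^2)^{-k}$. It decreases for $v>0$, because $3\sin v\le v(2+\cos v)$. Its Fourier transform has compact support, and $|w^{(j)}|\le c_jw$. For $t,s\ge1$ put

$$W(x)=c\,(ts^3)^{-1/2}\,w(x^0/t)\prod_{i=1}^3w(x^i/s),\qquad\varrho_{t,s}=W^2,$$

normalized so that $\int\varrho_{t,s}=1$. For a unit vector $\Psi\in P_E\mathcal H$ write

$$\langle X\rangle_{t,s}=(\Psi|(\varrho_{t,s}*X)\Psi).$$

This is the vector state of $\mathbf\Psi(x)=W(x)U(-x)\Psi$ in $\mathcal H\otimes L^2(\mathbb R^4)$. Let $U'(a)$ shift the argument by $a$. Then $\mathbf\Psi$ lies in the subspace $|P'|\le2E+c$, and

$$(\mathbf U(a)\mathbf\Psi)(x)=W(x+a)U(-x)\Psi .$$

In particular, the $\mathbf P$-spectrum of $\mathbf\Psi$ lies in $\{|q|\le c/\min(t,s)\}$.

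Given $\tau>0$, let $\mathcal Z_r$ be the set of operators $0\le Z\le I$ with $d_R(Z)\le\tau(r/R)^k$ for all $R\ge r$.

**Lemma 3.3.** *There are $\tau\in\,]0,1]$ and $\Lambda\ge1$ with the following property. Let $r\ge1$, $Z\in\mathcal Z_r$ and $\omega_0(Z)\le\tau$. Then there are $Q\in\mathcal Z_{4r}$, with $\omega_0(Q)\le2^{k+3}\omega_0(Z)$, and $N\geq 0$ such that*

$$\langle Z\rangle_{t,s}\le2^{-k}\langle Q\rangle_{t,s}+\langle N\rangle_{t,s}$$

*for all unit vectors $\Psi\in P_E\mathcal H$ and all $t,s\ge\Lambda r$. The operator $N$ is a finite sum of terms $L^*L$, where $L$ is continuous, has finite $[L]_{1,k}$, and is as in Lemma 1.1. It satisfies*

$$\|N\|_{E,1}\le c\,r^{6+\varepsilon},\qquad[N]_{r^2,k}\le c\,r .$$

**Proof.** Put $\theta=2^{-k-3}$, $Z_1=\chi_r*Z$ and $Q=Z_1(Z_1+\theta)^{-1}$. The bound on $\omega_0(Q)$ follows from $Q\le Z_1/\theta$. For $R\ge4r$, (1.2) gives

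$$d_R(Q)\le2^{k+4}\tau\Big(\frac r{R-r}\Big)^k\le\tau\Big(\frac{4r}R\Big)^k .$$

By functional calculus,

$$Z_1\le QZ_1Q+2\theta Q .\tag{3.2}$$

If $\Lambda$ is large, then $|\partial_\mu W|\le W/r$, and translations in $\mathcal O(r)$ change $\varrho_{t,s}$ by at most a factor two. With $\Phi=Q\mathbf\Psi$ we obtain

$$\langle Z\rangle\le2\langle Z_1\rangle\le2(\Phi|Z_1\Phi)+4\theta\langle Q\rangle .\tag{3.3}$$

We claim that

$$\|\Phi\|^2+4r^2\|\,|\mathbf P|\,\Phi\|^2\le c_\theta\langle Z\rangle .\tag{3.4}$$

First, $\|\Phi\|^2\le2\theta^{-1}\langle Z\rangle$ and $\|Q\mathbf P_\mu\mathbf\Psi\|\le\|\Phi\|/r$. Second,

$$\partial_\mu Q=(Z_1+\theta)^{-1}(\partial_\mu Z_1)(I-Q),\qquad\|\partial_\mu Z_1\|\le\frac cr,\qquad\|(\partial_\mu Z_1)\mathbf\Psi\|^2\le\frac c{r^2}\langle Z\rangle .$$

Together these give (3.4).

Choose $Z_2\in\mathfrak A(\mathcal O(2r))$ with $0\le Z_2\le I$ and $\|Z_1-Z_2\|\le5\tau$. Apply Proposition 3.2 to $Z_2$, with $2r$ as the unit of length, so that $e=cr$. By (3.4),

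$$(\Phi|Z_1\Phi)\le(\eta+6c_\eta\tau+5\tau)\,c_\theta\langle Z\rangle+\sum_ja_j\|\mathbf E(u_j,\mu_j')V_jQ\mathbf\Psi\|^2 ,$$

where $\mu_j'=\mu_j/(2r)$ and $V_j\in\mathfrak A(\mathcal O(2rr_j))$. Choose first $\eta$ and then $\tau$ so that the first term is at most $\frac14\langle Z\rangle$.

Fix a smooth function which equals one on $[-3,-\frac12]$ and is supported in $[-4,-\frac14]$. Obtain $L_j$ from $V_jQ$ by smearing along $u_j$, using this function of $u_j\cdot q/\mu'_j$ as Fourier multiplier. For large $\Lambda$ we have $|u_j\cdot\mathbf P|\le\mu_j'/4$ on the spectrum of $\mathbf\Psi$. Hence

$$\mathbf E(u_j,\mu_j')\,(V_jQ-L_j)\,\mathbf\Psi=0 .$$

Now (3.3) gives the asserted inequality with $N=4\sum a_jL_j^*L_j$. Since $[L_j]_{rr_j,k}\le c$, relations (1.3) and (3.1) yield $[N]_{r^2,k}\le cr$ and

$$\|N\|_{E,1}\le c\,r^4\sum_ja_jr_j^3/\mu_j\le c\,r^{6+\varepsilon}.\qquad\square$$

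**Proposition 3.4.** *Let $Z\ge0$, $Z\Omega=0$, $1\le\ell\le r$, and let $f$ be a Schwartz function. Then*

$$\big\|\,|f_\ell|*Z\,\big\|_{E,1}\le c\,\frac r\ell\,r^{6+\varepsilon}\,[Z]_{r,16}.$$

**Proof.** Take $k=16$ and normalize so that $[Z]_{r,16}=1$. Then $Z\in\mathcal Z_{r_0}$ with $r_0=\tau^{-1/16}r$. Lemma 3.3 can be iterated indefinitely, because all vacuum expectations remain zero. At step $n$ use $r_n=4^nr_0$ and $t_n=\Lambda r_n$. Monotonicity of $w$ gives $\varrho_{t,s}\le4\varrho_{4t,s}$. For $s=t_p$ we therefore obtain

$$\langle Z\rangle_{t_0,s}\le2^{-14p}+\sum_{n<p}2^{-14n}\langle N_n\rangle_{t_n,s}\le(t_0/s)^7+c\,s^{-3}r^{6+\varepsilon}.$$

Multiply by $s^3$ and let $p\to\infty$. This gives

$$\int d^4x\;t_0^{-1}w(x^0/t_0)^2\,(\Psi|Z(x)\Psi)\le c\,r^{6+\varepsilon}.$$

The claim follows because $\int d^3x\,|f_\ell(x)|\le c\,(r/\ell)\,t_0^{-1}w(x^0/t_0)^2$. $\square$

## 3.3 Approximation by Elements of $\mathfrak C$

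**Lemma 3.5.** *Let $N\ge0$, $r\ge1$, $M=\varrho_{r,r}*N$ and $\Pi=(I+M)^{-1}$. For $j\ge1$ and unit vectors $\Psi\in P_E\mathcal H$,*

$$\|(I-P_{E+1})\Pi\Psi\|\le c_jr^{-j},\qquad\int d^3x\,\|(I-P_{E+1})\Pi(\vec x)\Psi\|^2\le c_jr^{-2j}\|I-\Pi\|_{E,1},$$

*with $c_j$ independent of $N$.*

**Proof.** We have $\pm\partial_0^jM\le c_jr^{-j}M$, so $\partial_0^jM=M^{1/2}B_jM^{1/2}$ with $\|B_j\|\le c_jr^{-j}$. Differentiating the resolvent gives $(\partial_0^j\Pi)^2\le c_jr^{-2j}(I-\Pi)$. Between $I-P_{E+1}$ and $P_E$, the operator $\Pi$ equals the convolution in time of $\partial_0^j\Pi$ with a fixed integrable function. One takes a function whose Fourier transform is $(iq^0)^{-j}$ for $q^0\ge\frac12$. Both estimates follow. $\square$

From now on $k\ge48$ is even. The next lemma turns smallness in norm on states of bounded energy into smallness of the space integral.

**Lemma 3.6.** *Let $X=X^*$, $X\Omega=0$, $\operatorname{Sp}X\subset\{|q|\le2\}$ and $[X]_{r,k}\le1$, with $r\ge1$. Then*

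$$\|X\|_{E,1}\le c\,r^{20}\big(\|XP_{E+1}\|+r^{-k/2}\big).$$

**Proof.** Put $Z=\varrho_{r,r}*|X|$. Since $X=h_{1/2}*X$ and $|h_{1/2}|\le cr^4\varrho_{r,r}$, we have $\pm X\le cr^4Z$.

Let $\theta=r^{-k/2}$ and $Q=Z(Z+\theta)^{-1}$. As in (3.2), $Z\le QZQ+2\theta Q$. Split $Q(\vec x)\Psi$ by $P_{E+1}$, and use $\|Z^{1/2}P_{E+1}\|^2\le\|XP_{E+1}\|$ together with Lemma 3.5. This gives

$$\|Z\|_{E,1}\le c\big(\|XP_{E+1}\|+r^{-k/2}\big)\|Q\|_{E,1}.$$

By (1.2), $[Q]_{r^2,16}\le c$. For $x\in\mathcal O(1)$ we have $Z\le cZ(x)$, so operator monotonicity gives $Q\le c\,\chi*Q$. Proposition 3.4 now yields $\|Q\|_{E,1}\le cr^{16}$. $\square$

Call $X=X^*$ *$r$-admissible* if

$$\operatorname{Sp}X\subset\{|q|\le1\},\qquad[X]_{r,k}\le1,\qquad\|X\Omega\|\le r^{-k}.$$

**Lemma 3.7.** *Let $r$ be sufficiently large, depending only on $k$ and $E$, and let $X$ be $r$-admissible. There is $F=F^*$ with $F\Omega=X\Omega$ and $X-F\in\overline{\mathfrak C}$ such that*

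$$\operatorname{Sp}F\subset\{|q|\le2\},\qquad[F]_{r^8,k}\le c,\qquad\|FP_E\|\le c\,r^{-k/4}.$$

**Proof.** Starting from $X^2\in\mathcal Z_{cr}$, apply Lemma 3.3 at energy $E+3$ a total of $n$ times, where $r\le2^n<2r$. This is allowed because the vacuum expectations stay below $(2r)^{k+3}r^{-2k}\le\tau$. The radii stay below $cr^3$, so we can use $t=s=r^6$ at each step. We obtain

$$\langle X^2\rangle\le r^{-k}+\langle N\rangle,\qquad[N]_{r^6,k}\le cr^3 ,$$

with $N$ a finite sum of terms $L^*L$ as in that lemma. Put $\varrho=\varrho_{r^6,r^6}$, $M=r^k\varrho*N$ and $\Pi=(I+M)^{-1}$. Then $\Pi\Omega=\Omega$, and (1.2) gives $[\Pi]_{r^8,k}\le c$.

From $X=h*X$ we get $X^2\le c\,|h|*X^2\le cr^{24}\varrho*X^2$. Therefore

$$P_{E+3}X^2P_{E+3}\le c\,r^{24-k}P_{E+3}(I+M)P_{E+3}.$$

By Lemma 3.5, $\Pi$ raises the energy by at most one, up to errors $O(r^{-\infty})$. The norm of $M$ is polynomially bounded. Hence $\|X\Pi P_{E+2}\|\le cr^{12-k/2}\le cr^{-k/4}$. The same bound holds for $\Pi XP_E$, which equals $P_{E+2}\Pi XP_E$ up to $O(r^{-\infty})$.

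It follows that

$$F=X-h*\big((I-\Pi)X(I-\Pi)\big)=h*\big((I-\Pi)X\Pi+\Pi X\big)$$

has the stated bounds and the same action on $\Omega$ as $X$.

Finally, $X-F=h*(M\,\Pi X\Pi\,M)$. This is a finite sum of integrals, against finite measures, of operators $L^*(x)BL'(y)$ with $B$ bounded and norm continuous in the parameters. By (1.1), (1.3) and the remark following (1.3), the integrands lie in $\overline{\mathfrak C}$ and are bounded and continuous in each of its seminorms. Thus $X-F\in\overline{\mathfrak C}$. $\square$

**Proof of Theorem 2.1.** We have $X=h_{\ell/4}*X$, hence $\pm X\le|h_{\ell/4}|*|X|$. By (1.2), $[\,|X|\,]_{\ell,16}\le c[X]_{\ell,32}$. The bound follows from Proposition 3.4.

For the first assertion, change the unit of length and normalize $X$ so that it is $r$-admissible with $k=700$ for all large $r$. Apply Lemma 3.7 at energy $E+1$. Then $X-F\in\overline{\mathfrak C}$ and $F\Omega=0$. Lemma 3.6, with radius $r^8$, gives $\|F\|_{E,1}\le cr^{160-175}$. This tends to zero as $r\to\infty$. $\square$

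# 4 Vacuum Fluctuations at Large Scales. Proof of Theorem 2.2

We show that the low-energy part of $A\Omega$ can be created by well localized operators of norm $O(\ell^{-\Delta})$. Differences of these operators then annihilate the vacuum exactly.

## 4.1 Removal of Small Vacuum Components

**Proposition 4.1.** *Let $X_r$ be self-adjoint operators with $\operatorname{Sp}X_r\subset\{|q|\le1\}$ and $\|X_r\Omega\|=O(r^{-\infty})$. Suppose that $[X_r]_{r,k}\le c_kr^b$ for some $b$ and all $k$. For each $n$ and all sufficiently large $r$ there is $S=S^*$ with*

$$S\Omega=X_r\Omega,\qquad\operatorname{Sp}S\subset\{|q|\le2\},\qquad[S]_{1,n}\le r^{-n}.$$

**Proof.** Fix a large multiple $k$ of 100. For large $r$ the operator $X=r^{-b-1}X_r$ is $r$-admissible. Take $F$ from Lemma 3.7 with $E=200$. Since $F$ raises the energy by at most two,

$$\|F^{100}\Omega\|\le(cr^{-k/4})^{100}.$$

Let $\zeta\in C_0^\infty(\mathbb R)$ be real with $\zeta(v)=v$ on $[-1,1]$. By its Fourier representation, $\zeta$ is operator Lipschitz. Put $\vartheta=r^{-k/8}$ and $S_0=h*(\vartheta\,\zeta(F/\vartheta))$. Since $|v-\zeta(v)|\le c|v|^{100}$, we get

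$$\|S_0\|\le cr^{-k/8},\qquad d_R(S_0)\le c(r^8/R)^k,\qquad\|(X-S_0)\Omega\|\le cr^{-12k}.$$

Now halve the unit of length. In the new units $X-S_0$, divided by a constant, is $r^9$-admissible. The constants do not depend on the theory, so the construction can be repeated.

With $r_j=r^{9^j}$ we obtain $X\Omega=\sum_jS_j\Omega$, where in the original units

$$\|S_j\|\le c^{j+1}r_j^{-k/8},\qquad d_R(S_j)\le c^{j+1}(r_j^8/R)^k .$$

The first quantity also bounds $d_R(S_j)$. Taking the geometric mean with exponents $99/100$ and $1/100$ gives $[S_j]_{1,k/100}\le c^{j+1}r_j^{-k/25}$. If $k$ was chosen large enough, then $S=r^{b+1}h*\sum_jS_j$ has the required properties. $\square$

## 4.2 Higher Moments from the Two-Point Function

Let $\psi=\chi_{1/2}*\chi_{1/4}*\cdots$. This is a smooth, even probability density supported in $\mathcal O(1/2)$, and $\psi_\ell=\chi_{\ell/2}*\psi_{\ell/2}$. Since $\hat\psi>\frac12$ for $|q|\le2$, we can write $h=h'*\psi$ with a real Schwartz function $h'$ whose Fourier transform is supported in $\{|q|\le2\}$.

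**Proposition 4.2.** *Let $\Delta>0$ and $A=A^*\in\mathfrak A(\mathcal O(n))$. Suppose that $\|A\|\le\Gamma n^{-\Delta}$, and that $\|(\psi_\ell*A)\Omega\|\le\Gamma\ell^{-\Delta}$ for $n\le\ell\le\ell_1$. Then*

$$\|(\psi_\ell*A)^p\,\Omega\|\le c_p\,(\Gamma\ell^{-\Delta})^p\qquad(\ell\le\ell_1,\ p\in\mathbb N),$$

*where $c_p$ depends only on $p$ and $\Delta$.*

**Proof.** Write $A^\ell=\psi_\ell*A$ and

$$\Gamma_1=\sup_{0<\ell\le\ell_1}\ell^\Delta\|A^\ell P_{1/\ell}\|<\infty .$$

We may assume $\Gamma_1>0$. For $\lambda=1,2,4,\dots$ the operator $A^\ell$ is an average of translates of $A^{\ell/\lambda}$. Hence $\|A^\ell P_{\lambda/\ell}\|\le\Gamma_1\lambda^\Delta\ell^{-\Delta}$.

Decompose $\chi=\sum_\lambda\chi^\lambda$ dyadically, with $\hat\chi^\lambda$ supported in $\{|q|\le\lambda\}$ and $\|\chi^\lambda\|_1=O(\lambda^{-\infty})$. Then $A^\ell=\sum_\lambda\chi^\lambda_{\ell/2}*A^{\ell/2}$, and the term with index $\lambda$ transfers energy at most $2\lambda/\ell$. Expanding the product gives

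$$\|(A^\ell)^pP_{1/\ell}\|\le(c\,\Gamma_1\ell^{-\Delta})^p\sum_{\lambda_1,\dots,\lambda_p}\Big(\sum_i\lambda_i\Big)^{p\Delta}\prod_i\|\chi^{\lambda_i}\|_1\le c_p(\Gamma_1\ell^{-\Delta})^p .\tag{4.1}$$

It remains to prove $\Gamma_1\le c\,\Gamma$. For $\ell\le n$ we have $\ell^\Delta\|A^\ell\|\le\Gamma$. For $n\le\ell\le\ell_1$ we have $A^\ell\in\mathfrak A(\mathcal O(2\ell))$. Given $K>0$, put $v=K\Gamma_1\ell^{-\Delta}$ and $Z=\min\{(A^\ell/v)^2,I\}$, so that

$$(A^\ell)^2\le v^2Z+v^{-2}(A^\ell)^4 .$$

Evaluate this in a unit vector of $P_{1/\ell}\mathcal H$. Apply Proposition 3.2 to $Z$, with $P'=0$ and unit of length $2\ell$. Apply (4.1) with $p=2$ to the last term. The result is

$$\ell^{2\Delta}\|A^\ell P_{1/\ell}\|^2\le c\,(\eta K^2+K^{-2})\,\Gamma_1^2+c_\eta\Gamma^2 .$$

Choose first $K$ and then $\eta$ so that the coefficient of $\Gamma_1^2$ is at most $\frac12$. Taking the supremum over $\ell$ completes the proof. $\square$

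## 4.3 Construction of the Decomposition

**Proof of Theorem 2.2.** Let $\|A_n\|\le cn^b$ in the definition of regularity. Choose $\Delta_1<\Delta(A)$ and $\delta>0$ with $(1-\delta)\Delta_1>\Delta$. Fix an even $k\ge700$ with $k\delta\ge\Delta_1$ and $k>2b+42$.

*Reduction to a bounded operator.* For powers of two $n$ let $V_n=h_2*(A_{2n}-A_n)$. These operators satisfy $\|V_nP_E\|=O(n^{-\infty})$ and the hypotheses of Proposition 4.1. For $n\ge n_0$ we obtain $S_n$ with $S_n\Omega=V_n\Omega$ and $[S_n]_{1,k}\le n^{-k}$. Lemma 3.6 gives

$$\|V_n-S_n\|_{E,1}\le c\,n^{b+20-k/2},$$

which is summable. Put $A^\flat=h_2*A_{n_0}+\sum_nS_n$. Then $[A^\flat]_{1,k}<\infty$ and $A^\flat\Omega=\hat h(2P)A\Omega$. By Theorem 2.1, for $\ell\ge4$,

$$h_\ell*A-h_\ell*A^\flat=\sum_nh_\ell*(V_n-S_n)\in\overline{\mathfrak C}.\tag{4.2}$$

*Representatives of small norm.* For large $\ell$ choose a self-adjoint $A'\in\mathfrak A(\mathcal O(\ell^\delta))$ with

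$$[A^\flat-A']_{\ell,k}\le c\,\ell^{-k\delta}\le c\,\ell^{-\Delta_1}.$$

Since $\Delta_1<\Delta(A)$ and $\hat\psi$ decreases rapidly, $\|(\psi_{\ell'}*A')\Omega\|\le c\,\ell'^{-\Delta_1}$ for $1\le\ell'\le\ell$. Apply Proposition 4.2 with exponent $\Delta_1$ and $\Gamma=c\ell^{\delta\Delta_1}$. For $Y=\psi_\ell*A'\in\mathfrak A(\mathcal O(2\ell))$ it gives

$$\|Y^p\Omega\|\le c_p\,\ell^{-(1-\delta)\Delta_1p}.$$

Split $Y=Y_<+Y_>$ spectrally, according to whether $|Y|\le\ell^{-\Delta}$ or not. Then

$$\|Y_>\Omega\|\le\ell^{(p-1)\Delta}\|Y^p\Omega\|\quad\text{for all }p,$$

so $\|Y_>\Omega\|=O(\ell^{-\infty})$. Proposition 4.1, applied to $h'_\ell*Y_>$, provides an operator $S$ with the same action on $\Omega$ and $[S]_{1,k}\le\ell^{-k}$. Define

$$B_\ell=h_{\ell/2}*\big(h_\ell*(A^\flat-A')+h'_\ell*Y_<+S\big).$$

This operator is self-adjoint and satisfies

$$[B_\ell]_{\ell,k}\le c\,\ell^{-\Delta},\qquad\operatorname{Sp}B_\ell\subset\{|q|\le4/\ell\},\qquad B_\ell\Omega=\hat h(\ell P)A\Omega .$$

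*Telescoping.* Put

$$X_\ell=h_{2\ell}*B_\ell-B_{2\ell},\qquad T_\ell=B_\ell-h_{2\ell}*B_\ell .$$

Properties (a)–(c) follow from $h_{2\ell}*h_\ell=h_{2\ell}$. The series $\sum_{\ell\ge\ell_0}(X_\ell+T_\ell)$ converges in norm to $B_{\ell_0}$.

The operator $h_{\ell_0}*A^\flat-B_{\ell_0}$ annihilates $\Omega$, so it lies in $\overline{\mathfrak C}$ by Theorem 2.1. Together with (4.2) this shows that $C_0=h_{\ell_0}*A-B_{\ell_0}$ lies in $\overline{\mathfrak C}$, which is (2.1). $\square$

# 5 Conclusions and Outlook

The low-energy behavior of the single vector $A\Omega$ controls the long-distance behavior of $A$ in all states of bounded energy, including charged ones. Infrared dimension above three gives square-integrability. Infrared dimension above six allows the field to be replaced by particle detectors in large spacetime averages. For a conserved current this yields non-zero asymptotic functionals in every charged state, together with a sum rule for the charge.

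Three limitations remain. First, no interacting four-dimensional model has been constructed, so the validity of Condition J in quantum electrodynamics rests on perturbation theory. Second, we have not proved that $\sigma^{(t)}_\omega$ converges. The sum rule holds for each of its limit points. Third, in the presence of photons the stress-energy tensor is expected to have infrared dimension four, so the sum rule for energy and momentum proposed in [Bu94] is not covered. It requires a dynamical argument showing that no finite amount of energy migrates to ever softer radiation.
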